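\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title[Sharp large sieve estimates for densely spaced points]{Sharp large sieve estimates for densely spaced points and the Bombieri--Davenport constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta(N,\delta)$ denote the best constant in the large sieve inequality for trigonometric polynomials of length $N$ at $\delta$-spaced points. Bombieri and Davenport proved in 1969 that $\Delta(N,\delta)\leq \delta^{-1}+270N^3\delta^2$ when $N\delta\leq1/4$, and that $270$ cannot be replaced by $1/12$. We show that the asymptotically correct constant is $\pi^2/(9\sqrt3)=0.633\ldots$. The main step is an explicit upper bound for $\Delta(N,\delta)$ which, for every $N\geq2$, is attained along a sequence of $\delta$ tending to $0$.
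\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Let $N\geq2$ be an integer and let $0<\delta\leq1$. Real numbers $\alpha_1,\ldots,\alpha_R$ are called \emph{$\delta$-spaced} if their mutual distances modulo $1$ are at least $\delta$. Writing $e(t):=e^{2\pi it}$, we are concerned with the smallest number $\Delta(N,\delta)$ for which the large sieve inequality
\[\sum_{r=1}^R\bigg|\sum_{m=0}^{N-1}a_me(m\alpha_r)\bigg|^2\leq\Delta(N,\delta)\sum_{m=0}^{N-1}|a_m|^2\]
is valid for all $\delta$-spaced points and all complex coefficients. We consider the range in which $x:=(N-1)\delta$ is at most $1$. For $0<x<1$, define $0<\omega<\pi/2$ and $U(x)$ by
\[\cos\omega=\frac{\sin\pi x}{\pi x}\qquad\text{and}\qquad U(x):=1+\frac{\tan\omega-\omega}{\pi}.\]
Since $\omega$ increases with $x$, the quotient $(\pi-\omega)/(\pi x)$ decreases strictly from $\infty$ to $1/2$. For $k=1,2,\ldots$, let $x_k$ be the point at which it equals $k$. Thus $x_1=0.645\ldots$, $x_2=0.389\ldots$, and $x_k\to0$.

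\begin{thm}\label{thm:envelope}
Let $N\geq2$ and $x=(N-1)\delta$. If $0<x<1$, then
\begin{equation}\label{eq:envelope}
\Delta(N,\delta)\leq\frac{U(x)}{\delta},
\end{equation}
with equality if and only if $x=x_k$ for some $k\geq1$. If $x_1\leq x\leq1$, then $\Delta(N,\delta)=2(N-1)$.
\end{thm}

We view the left-hand side of the large sieve inequality as a Riemann sum. For an extremal configuration, the excess of this sum over the integral is produced by gaps in the set of points, and every gap contains a zero of the polynomial (Lemma~\ref{lem:gaps}). The contribution from one zero is a Hermitian form in the partial sums of the polynomial at that zero. We estimate it in Lemma~\ref{lem:key} by the Schur test, the standard tool for Hilbert-type inequalities \cite[Ch.~IX]{HLP}, keeping track of the remainder. The sum over all zeros can then be computed exactly (Lemma~\ref{lem:partial}).

Let us recall what was known about $\Delta(N,\delta)$. This form of the large sieve is due to Davenport and Halberstam \cite{DH}, and we refer to \cite{Montgomery} for its history. Montgomery and Vaughan \cite{MV} obtained the bound $N+1/\delta$ from a generalization of Hilbert's inequality, and Selberg and Cohen (see \cite{Montgomery}) refined it to
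\begin{equation}\label{eq:selberg}
\Delta(N,\delta)\leq N-1+\frac1\delta=\frac{1+x}{\delta}.
\end{equation}
There is equality in \eqref{eq:selberg} when $1/\delta$ is an integer dividing $N-1$. Selberg's proof uses a band-limited majorant of the indicator function of an interval. For $x<1$ the best such majorant was found by Logan (see \cite{DL,Littmann}), and it replaces $1+x$ by
\[2\left(1+\frac{\sin\pi x}{\pi x}\right)^{-1}=1+\frac{\pi^2}{12}x^2+O(x^4).\]
The true secondary term is smaller. Bombieri and Davenport \cite{BD} proved that
\begin{equation}\label{eq:BD}
\Delta(N,\delta)\leq\frac1\delta+270N^3\delta^2\qquad\text{if } N\delta\leq\frac14,
\end{equation}
and they gave examples, with $N\delta$ arbitrarily small, in which \eqref{eq:BD} fails with $1/12$ in place of $270$. This settled the order of magnitude. As far as we know, the correct constant has remained undetermined since then. Our main result identifies it.

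\begin{thm}\label{thm:asymp}
With an absolute implied constant,
\[\Delta(N,\delta)=\frac1\delta+\left(\frac{\pi^2}{9\sqrt3}+O\left(N\delta+\frac1{N^2}\right)\right)(N-1)^3\delta^2.\]
\end{thm}

Theorem~\ref{thm:envelope} also gives explicit versions of \eqref{eq:BD}, including the optimal one without any restriction on $N\delta$.

\begin{cor}\label{cor:explicit}
For all $N\geq2$ and $0<\delta\leq1$,
\[\Delta(N,\delta)\leq\frac1\delta+\frac{32}{27}(N-1)^3\delta^2,\]
with equality when $(N-1)\delta=3/4$. If $(N-1)\delta\leq1/4$, then $32/27$ can be replaced by $0.68$.
\end{cor}

Four sections follow. In Section~\ref{sec:asymp} we fix notation, prove the lower bound in Theorem~\ref{thm:asymp}, and deduce the upper bound and Corollary~\ref{cor:explicit} from Theorem~\ref{thm:envelope}. In Section~\ref{sec:zeros} we reduce Theorem~\ref{thm:envelope} to Lemma~\ref{lem:key}, which is proved in Section~\ref{sec:key}. Section~\ref{sec:remarks} gives the corresponding mean value theorem and comments on the cases where $\Delta(N,\delta)$ is not determined exactly.

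\section{Proof of Theorem~\ref{thm:asymp}}\label{sec:asymp}
We rescale so that the spacing becomes $1$. Throughout the paper,
\[n:=N-1,\qquad L:=\frac1\delta,\qquad x=\frac nL,\qquad \tau:=\pi x,\qquad s_m:=\frac{\pi m}{L}.\]
Note that $s_n=\tau$ and $(N-1)^3\delta^2=nx^2$. For $p(z)=\sum_{m=0}^na_mz^m$, set $\|p\|^2:=\sum_{m=0}^n|a_m|^2$ and
\[F(t):=|p(e(t/L))|^2=\sum_{m,l=0}^na_m\overline{a_l}\,e^{2i(s_m-s_l)t}.\]
A non-empty set $\Lambda\subset\mathbb{R}$ is \emph{admissible} if it is $L$-periodic and its points are at least $1$ apart. We list them in increasing order as $\lambda_r$, $r\in\mathbb{Z}$, with $\lambda_{r+R}=\lambda_r+L$, and put
\[E(F,\Lambda):=\sum_{r=1}^RF(\lambda_r)-\int_0^LF(t)\,dt.\]
The integral equals $L\|p\|^2$, so
\begin{equation}\label{eq:sup}
\Delta(N,\delta)-\frac1\delta=\max_{p\neq0,\,\Lambda}\frac{E(F,\Lambda)}{\|p\|^2}.
\end{equation}
The maximum exists by compactness, since $R\leq L$.

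Assume that $0<x<1$. Then $|s_m-s_l|<\pi$, and we may define the real-valued function
\[H(t):=\|p\|^2t+\sum_{m\neq l}a_m\overline{a_l}\,\frac{e^{2i(s_m-s_l)t}}{2i\sin(s_m-s_l)}.\]
For $0\leq\theta\leq1$ and $|u|<\pi$, let
\[\phi_\theta(u):=\frac{\sin\theta u}{\sin u}=\sum_{k=0}^\infty b_k(\theta)u^{2k}.\]
Directly from the definitions,
\begin{equation}\label{eq:Hdiff}
H(t+\theta/2)-H(t-\theta/2)=\sum_{m,l=0}^na_m\overline{a_l}\,e^{2i(s_m-s_l)t}\phi_\theta(s_m-s_l),
\end{equation}
and in particular
\begin{equation}\label{eq:HF}
H(t+1/2)-H(t-1/2)=F(t)\geq0.
\end{equation}
The following identity is a closed form of the Euler--Maclaurin formula.

\begin{lem}\label{lem:telescope}
If $0<x<1$ and $\Lambda$ is admissible, then
\[E(F,\Lambda)=\sum_{r=1}^R\big(H(\lambda_r+1/2)-H(\lambda_{r+1}-1/2)\big).\]
\end{lem}
\begin{proof}
Sum \eqref{eq:HF} over $t=\lambda_1,\ldots,\lambda_R$ and use that $H(t+L)-H(t)=L\|p\|^2$.
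\end{proof}

We call $(\lambda_r,\lambda_{r+1})$ a \emph{gap} if its length exceeds $1$. Only the gaps contribute to the sum in Lemma~\ref{lem:telescope}. Next we collect some properties of $\phi_\theta$.

\begin{lem}\label{lem:phi}
\leavevmode
\begin{itemize}
\item[(a)] The coefficients $b_k$ are non-negative on $[0,1]$. We have $b_0(\theta)=\theta$, $b_1(\theta)=\theta(1-\theta^2)/6$, and for $k\geq1$
\begin{equation}\label{eq:fourier}
b_k(\theta)=\frac{2}{\pi^{2k+1}}\sum_{m=1}^\infty(-1)^{m-1}\frac{\sin\pi m\theta}{m^{2k+1}}.
\end{equation}
\item[(b)] Let $0<x<1$ and $\sigma:=\omega/\tau$. Then $1/2\leq\sigma\leq1/\sqrt3$, the function $\theta\mapsto\phi_\theta(\tau)-\theta$ attains its maximum on $[0,1]$ only at $\sigma$, and
\begin{equation}\label{eq:U}
U(x)=1+x\big(\phi_\sigma(\tau)-\sigma\big).
\end{equation}
\end{itemize}
\end{lem}
\begin{proof}
Recall that $\cot u=1/u-\sum_{k\geq1}c_ku^{2k-1}$ for $0<|u|<\pi$, where $c_k=2\zeta(2k)/\pi^{2k}>0$. For $0<\theta\leq1$ we get
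\begin{equation}\label{eq:logder}
\frac{\phi_\theta'(u)}{\phi_\theta(u)}=\theta\cot\theta u-\cot u=\sum_{k=1}^\infty c_k(1-\theta^{2k})u^{2k-1}.
\end{equation}
Integrating and exponentiating, we see that $b_k\geq0$. Since $\partial_\theta^2\phi_\theta=-u^2\phi_\theta$, $\phi_0=0$ and $\phi_1=1$, we have $b_k''=-b_{k-1}$ and $b_k(0)=b_k(1)=0$ for $k\geq1$. This gives $b_1$, and \eqref{eq:fourier} follows by induction from the sine series of $b_0$.

The function in (b) is strictly concave, and its derivative vanishes when $\cos\theta\tau=\sin\tau/\tau$, that is at $\sigma$. Inserting $\sin\tau=\tau\cos\omega$ gives \eqref{eq:U}. Finally, the bounds for $\sigma$ follow from
\[\cos\frac{\tau}{\sqrt3}\leq\int_0^1\cos\tau t\,dt=\frac{\sin\tau}{\tau}=\frac{\sin(\tau/2)}{\tau/2}\cos\frac\tau2\leq\cos\frac\tau2,\]
where the first step is Jensen's inequality for the convex function $r\mapsto\cos\sqrt r$ on $[0,\pi^2]$.
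\end{proof}

The maximum of $b_1$ on $[0,1]$ is $b_1(1/\sqrt3)=1/(9\sqrt3)$, which accounts for the constant in Theorem~\ref{thm:asymp}. To get the lower bound, we place $n$ gaps of length close to $1+1/\sqrt3$ as evenly as possible and find a polynomial which vanishes at their centres. The perturbation argument used for the latter is that of Duffin and Eachus \cite{DE}.

\begin{lem}\label{lem:lower}
There is an absolute constant $C$ such that if $\tau\leq1/3$, then
\[\Delta(N,\delta)-\frac1\delta\geq nx^2\left(\frac{\pi^2}{9\sqrt3}-C\left(x+\frac{1}{n^2}\right)\right).\]
\end{lem}
\begin{proof}
Choose $0\leq\theta\leq1$ such that $|\theta-1/\sqrt3|\leq1/n$ and $R:=L-n\theta$ is an integer. Then $R>n$. For $j\in\mathbb{Z}$, set
\[t_j:=\lfloor jR/n\rfloor+j\theta.\]
We have $t_{j+n}=t_j+L$ and $|t_j-j/x|\leq1$. The length of each interval $[t_j+\theta/2,t_{j+1}-\theta/2]$ is a positive integer. Divide these intervals into unit intervals, whose midpoints form an admissible set $\Lambda$. By Lemma~\ref{lem:telescope} and \eqref{eq:Hdiff},
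\begin{equation}\label{eq:Etaylor}
\begin{split}
E(F,\Lambda)&=\sum_{j=1}^n\big(H(t_j-\theta/2)-H(t_j+\theta/2)\big)\\
&=-\sum_{k=0}^\infty\frac{b_k(\theta)}{(-4)^k}\sum_{j=1}^nF^{(2k)}(t_j).
\end{split}
\end{equation}

Let $X$ be the space of functions $f(t)=e^{-i\tau t}p(e(t/L))$ with $\deg p\leq n$, normed by $\|f\|:=\|p\|$, and let $X_0$ be the subspace where $\deg p<n$. Both spaces are invariant under differentiation, and $\|f'\|\leq\tau\|f\|$. Define
\[[f]^2:=\frac1n\sum_{j=1}^n|f(t_j)|^2\qquad\text{and}\qquad[f]_0^2:=\frac1n\sum_{j=1}^n|f(j/x)|^2.\]
By orthogonality, $[f]_0=\|f\|$ on $X_0$ and $[f]_0\leq\sqrt2\|f\|$ on $X$. Taylor expansion at $j/x$ and Minkowski's inequality give
\[\big|[f]-[f]_0\big|\leq\sum_{k=1}^\infty\frac{[f^{(k)}]_0}{k!}.\]
Since $e^\tau<\sqrt2$, it follows that
\begin{equation}\label{eq:sampling}
[f]\geq\tfrac12\|f\|\quad\text{on }X_0,\qquad\qquad[f]\leq2\|f\|\quad\text{on }X.
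\end{equation}

As $\dim X_0=n$, there is therefore $g\in X_0$ with $g(t_j)=-\sin\tau t_j$ for $1\leq j\leq n$. From $|\tau t_j-\pi j|\leq\tau$ we get $\|g\|\leq2\tau$, and hence $[g']\leq4\tau^2$. The function $f(t):=\sin\tau t+g(t)$ belongs to $X$, vanishes at $t_1,\ldots,t_n$, and satisfies $\|f\|\geq1/2$ and
\[\|f\|^2=\tfrac12+O(\tau),\qquad[f']^2=\tau^2+O(\tau^3).\]
Take $F=|f|^2$ in \eqref{eq:Etaylor}. The term $k=0$ vanishes, and the term $k=1$ equals $nb_1(\theta)[f']^2/2$. By the Leibniz rule, the Cauchy--Schwarz inequality and \eqref{eq:sampling},
\[\sum_{j=1}^n|F^{(2k)}(t_j)|\leq4n(2\tau)^{2k}\|f\|^2.\]
Since $0\leq b_k\leq1$ by Lemma~\ref{lem:phi}(a), the terms $k\geq2$ contribute $O(n\tau^4)$. Thus
\[\frac{E(F,\Lambda)}{\|f\|^2}=n\tau^2\big(b_1(\theta)+O(\tau)\big).\]
It remains to note that $b_1(\theta)=1/(9\sqrt3)+O(n^{-2})$ and to use \eqref{eq:sup}.
\end{proof}

In the rest of this section we take Theorem~\ref{thm:envelope} for granted. It says that $\Delta(N,\delta)-1/\delta\leq nx^2V(x)$ for $0<x<1$, where by Lemma~\ref{lem:phi}
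\begin{equation}\label{eq:V}
V(x):=\frac{U(x)-1}{x^3}=\pi^2\max_{0\leq\theta\leq1}\sum_{k=1}^\infty b_k(\theta)(\pi x)^{2k-2}.
\end{equation}

\begin{proof}[End of the proof of Theorem~\ref{thm:asymp}]
If $\tau\leq1/3$, then \eqref{eq:V} gives $V(x)=\pi^2/(9\sqrt3)+O(x^2)$, which matches Lemma~\ref{lem:lower}. If $\tau>1/3$, then the statement follows from $0<\delta\Delta(N,\delta)\leq1+x$ on enlarging the implied constant.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
The arithmetic--geometric mean inequality gives
\[2x\leq\frac12+\frac12+\frac{32}{27}x^3,\]
with equality at $x=3/4$. Since $\Delta(N,\delta)$ is non-increasing in $\delta$, Theorem~\ref{thm:envelope} shows that $\delta\Delta(N,\delta)\leq2x$ for all $x\geq x_1$, with equality at $x=3/4$. By \eqref{eq:V}, $V$ is increasing. Since $U(x_1)=2x_1$, we get $V(x)\leq V(x_1)\leq32/27$ for $x\leq x_1$. For the last statement, note that $\cos\omega=2\sqrt2/\pi$ when $x=1/4$, so that $V(1/4)=0.674\ldots$.
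\end{proof}

\section{Riemann sums and zeros on the unit circle}\label{sec:zeros}
In this section $0<x<1$. Let $\mathscr{P}_n$ be the set of polynomials of degree exactly $n$ all of whose zeros lie on the unit circle. Our first reduction uses a classical device from the theory of self-inversive polynomials (see \cite{RS}).

\begin{lem}\label{lem:circle}
The maximum in \eqref{eq:sup} is attained for some $p\in\mathscr{P}_n$.
\end{lem}
\begin{proof}
Let $(p,\Lambda)$ be extremal. Replacing each factor $z-\zeta$ of $p$ with $|\zeta|<1$ by $1-\overline{\zeta}z$ does not change $F$, so we may assume that $p$ has no zeros in the open unit disc $\mathbb{D}$. Set $p^*(z):=z^n\overline{p(1/\overline z)}$. The rational function $p^*/p$ is analytic in $\mathbb{D}$ and unimodular on the circle. If it is constant, then $p\in\mathscr{P}_n$. Otherwise $|p^*|<|p|$ in $\mathbb{D}$. Then $q_\pm:=(p\pm p^*)/2$ have no zeros in $\mathbb{D}$ and satisfy $q_\pm^*=\pm q_\pm$, so they belong to $\mathscr{P}_n$. On the circle, $|p|^2=|q_+|^2+|q_-|^2$. The numerator and the denominator in \eqref{eq:sup} are linear in $F$, so $q_+$ and $q_-$ are extremal as well.
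\end{proof}

From now on $p\in\mathscr{P}_n$. We write its zeros, repeated according to multiplicity, as $z_j=e(t_j/L)$ for $j=1,\ldots,n$, and set
\[I_j:=[t_j-1/2,t_j+1/2],\qquad\Omega_j:=\max_{I_j}H-\min_{I_j}H.\]

\begin{lem}\label{lem:gaps}
If $p\in\mathscr{P}_n$ and $\Lambda$ is admissible, then $E(F,\Lambda)\leq\sum_{j=1}^n\Omega_j$.
\end{lem}
\begin{proof}
We may assume that $\Lambda$ maximizes $E(F,\Lambda)$ for the given $F$ and, after deleting points, that $F>0$ on $\Lambda$. Let $(\lambda_r,\lambda_{r+1})$ be a gap. The set remains admissible if we move $\lambda_r+L\mathbb{Z}$ slightly to the right, or $\lambda_{r+1}+L\mathbb{Z}$ slightly to the left. Hence
\[F'(\lambda_r)\leq0\leq F'(\lambda_{r+1}).\]
Now $F$ is a positive multiple of $\prod_j\sin^2(\pi(t-t_j)/L)$, so $F'/F$ is strictly decreasing on every interval without zeros of $F$. The gap therefore contains a zero of $F$, which after a translation by a multiple of $L$ is some $t_j$. Gaps which are distinct modulo $L$ give distinct $j$.

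Since $\lambda_r<t_j<\lambda_{r+1}$, we can move $\lambda_r+1/2$ into $I_j$ by adding a non-negative integer, and $\lambda_{r+1}-1/2$ into $I_j$ by subtracting a non-negative integer. By \eqref{eq:HF} we have $H(t)\leq H(t+1)$ for every $t$, so
\begin{equation}\label{eq:shift}
H(\lambda_r+1/2)\leq\max_{I_j}H\qquad\text{and}\qquad H(\lambda_{r+1}-1/2)\geq\min_{I_j}H.
\end{equation}
The estimate now follows from Lemma~\ref{lem:telescope}.
\end{proof}

Let $A_m(z):=\sum_{l=0}^ma_lz^l$ denote the partial sums of $p$. The next identity is a consequence of Newton's formulas, of the kind familiar from the Schur--Cohn theory (see \cite{RS}).

\begin{lem}\label{lem:partial}
If $p\in\mathscr{P}_n$ and $0\leq m<n$, then
\[\sum_{j=1}^n|A_m(z_j)|^2=\sum_{l=0}^m(n-2l)|a_l|^2\leq\frac n2\|p\|^2.\]
For $m=0$, the inequality is strict unless $p(z)=a_0+a_nz^n$.
\end{lem}
\begin{proof}
The identity is clear for $m=0$. For $m\geq1$, the coefficient of $z^{m-1}$ in $p(z)/(z-z_j)$ is $-z_j^{-m}A_{m-1}(z_j)$. Since $p'(z)=\sum_jp(z)/(z-z_j)$,
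\[\sum_{j=1}^nz_j^{-m}A_{m-1}(z_j)=-ma_m.\]
Expanding $|A_{m-1}(z_j)+a_mz_j^m|^2$ and using $|z_j|=1$, we obtain
\[\sum_{j=1}^n|A_m(z_j)|^2-\sum_{j=1}^n|A_{m-1}(z_j)|^2=(n-2m)|a_m|^2,\]
and the identity follows by induction. The resulting sum is at most $n\sum_{l<n/2}|a_l|^2$. The remaining claims follow since $|a_l|=|a_{n-l}|$ for $p\in\mathscr{P}_n$.
\end{proof}

Define step functions $v_j$ on $[0,\tau)$ by
\[v_j(s):=A_m(z_j)\qquad\text{for } s_m\leq s<s_{m+1},\quad 0\leq m<n.\]
For $0\leq s\leq\tau$ we also introduce the weights
\[w_\theta(s):=\int_0^\tau\phi_\theta''(s-t)\,dt=\phi_\theta'(s)+\phi_\theta'(\tau-s).\]
They are positive for $0<\theta<1$, and
\begin{equation}\label{eq:wint}
\int_0^\tau w_\theta(s)\,ds=2\big(\phi_\theta(\tau)-\theta\big).
\end{equation}
The main estimate is the following, where $\sigma$ is as in Lemma~\ref{lem:phi}. It is essential that the same weight serves for every zero.

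\begin{lem}\label{lem:key}
If $0<x\leq2/3$ and $p\in\mathscr{P}_n$, then for $j=1,\ldots,n$,
\[\Omega_j\leq\int_0^\tau w_\sigma(s)|v_j(s)|^2\,ds.\]
\end{lem}

We postpone its proof to Section~\ref{sec:key}. Observe that $x=x_k$ means precisely that $1/x=k+\sigma$. In particular $x_1\leq2/3$, since $\sigma\geq1/2$.

\begin{proof}[Proof of Theorem~\ref{thm:envelope}: $0<x\leq x_1$]
Let $(p,\Lambda)$ be extremal in \eqref{eq:sup}, with $p\in\mathscr{P}_n$ and $F>0$ on $\Lambda$. Lemmas~\ref{lem:gaps}, \ref{lem:key} and \ref{lem:partial} together with \eqref{eq:wint} give
\begin{equation}\label{eq:chain}
E(F,\Lambda)\leq\sum_{j=1}^n\Omega_j\leq\int_0^\tau w_\sigma\sum_{j=1}^n|v_j|^2\,ds\leq n\big(\phi_\sigma(\tau)-\sigma\big)\|p\|^2.
\end{equation}
In view of \eqref{eq:sup} and \eqref{eq:U}, this is \eqref{eq:envelope}.

To discuss equality, consider $p(z)=1-z^n$. Then $\|p\|^2=2$, the zeros of $F$ are $t_j=j/x$ for $j\in\mathbb{Z}$, and by \eqref{eq:Hdiff} and symmetry
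\[H(t_j\mp\theta/2)-H(t_j)=\pm\big(\phi_\theta(\tau)-\theta\big),\qquad0\leq\theta\leq1.\]
By Lemma~\ref{lem:phi}, the maximum of $H$ on $I_j$ is attained only at $t_j-\sigma/2$, the minimum only at $t_j+\sigma/2$, and $\Omega_j=2(\phi_\sigma(\tau)-\sigma)>0$.

If $1/x=k+\sigma$, then we divide each interval $[t_j+\sigma/2,t_{j+1}-\sigma/2]$ into $k$ unit intervals and let $\Lambda$ consist of their midpoints. Lemma~\ref{lem:telescope} gives $E(F,\Lambda)=2n(\phi_\sigma(\tau)-\sigma)$, so there is equality in \eqref{eq:envelope}.

Conversely, suppose that there is equality throughout \eqref{eq:chain}. By the last part of Lemma~\ref{lem:partial}, we may translate and normalize so that $p(z)=1-z^n$. As every $\Omega_j$ is positive, each zero is assigned its own gap in the proof of Lemma~\ref{lem:gaps}, and there is equality in \eqref{eq:shift}. Hence the left and right endpoints of the gap containing $t_j$ are congruent modulo $1$ to $t_j-(\sigma+1)/2$ and $t_j+(\sigma+1)/2$, respectively. The distance between consecutive gaps is an integer. Therefore $t_{j+1}-t_j-\sigma=1/x-\sigma$ is an integer, and it is positive.
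\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:envelope}: $x_1\leq x\leq1$]
For $1/2<x<1$ and $\theta=1/x-1$ we have $\phi_\theta(\tau)=1$, so $1+x(\phi_\theta(\tau)-\theta)=2x$. Lemma~\ref{lem:phi}(b) shows that $2x\leq U(x)$, with equality exactly when $x=x_1$. Since $\Delta(N,\delta)$ is non-increasing in $\delta$, the previous case yields
\[\Delta(N,\delta)\leq\Delta(N,x_1/n)=\frac{nU(x_1)}{x_1}=2n\]
for $x\geq x_1$. In particular, \eqref{eq:envelope} is strict for $x_1<x<1$. If $x\leq1$, then the points $1/n,2/n,\ldots,1$ are $\delta$-spaced, and testing with $1+e(n\alpha)$ shows that $\Delta(N,\delta)\geq2n$.
\end{proof}

\section{Proof of Lemma~\ref{lem:key}}\label{sec:key}
We will write $\Omega_j$ as a Hermitian form whose kernel depends on the two points of $I_j$ at which $H$ is extremal. We have no control over these points. The first lemma removes the dependence on their midpoint and leaves a non-negative kernel.

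\begin{lem}\label{lem:kernel}
Let $0\leq\theta\leq1$ and $|y|\leq1-\theta$, and set $\Phi(u):=e^{iyu}\phi_\theta(u)$. If $\vartheta=\max(\theta,1-\theta)$, then
\[|\Phi''(u)|\leq\phi_\vartheta''(u),\qquad|u|<\pi.\]
\end{lem}
\begin{proof}
By symmetry and continuity, we may assume that $0<u<\pi$ and $0<\theta<1$. Write $\phi=\phi_\theta$ and $\ell=\phi'/\phi$. Then $\phi''\geq0$ by Lemma~\ref{lem:phi}(a), and
\begin{equation}\label{eq:modulus}
\begin{split}
|\Phi''|^2&=(\phi''-y^2\phi)^2+4y^2(\phi')^2\\
&=(\phi'')^2+y^2\phi^2\big(y^2-2(\ell'-\ell^2)\big).
\end{split}
\end{equation}
From \eqref{eq:logder} we find that $\ell\geq0$ and
\[\ell'-\ell^2=1-\theta^2-2\ell\,\theta\cot\theta u.\]

Suppose first that $\theta\geq1/2$. We claim that $\ell\,\theta\cot\theta u\leq(1-\theta^2)/3$. This is clear if $\theta u\geq\pi/2$. Otherwise we use that
\[\frac{1-\theta^{2k}}{1-\theta^2}=\theta^{2k-2}\sum_{m=0}^{k-1}\theta^{-2m}\leq\theta^{2k-2}\,\frac{4^k-1}{3}.\]
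Since $\tan t=\cot t-2\cot2t=\sum_{k\geq1}c_k(4^k-1)t^{2k-1}$ for $0<t<\pi/2$, termwise comparison with \eqref{eq:logder} gives
\[\ell\leq\frac{1-\theta^2}{3\theta}\tan\theta u,\]
as claimed. Consequently
\[2(\ell'-\ell^2)\geq\tfrac23(1-\theta^2)\geq(1-\theta)^2\geq y^2,\]
and \eqref{eq:modulus} shows that $|\Phi''|\leq\phi_\theta''$.

Suppose next that $\theta<1/2$. The right-hand side of \eqref{eq:modulus} is convex in $y^2$, so it suffices to consider $y=0$ and $y=1-\theta$. We have the identities
\begin{align*}
\phi_{1-\theta}(u)-\phi_\theta(u)&=\phi_{1-2\theta}(u/2),\\
e^{i(1-\theta)u}\phi_\theta(u)&=1-e^{-i\theta u}\phi_{1-\theta}(u).
\end{align*}
The first settles $y=0$, because $\phi_{1-2\theta}''\geq0$. The second reduces $y=1-\theta$ to the case already treated, with $(1-\theta,-\theta)$ in place of $(\theta,y)$.
\end{proof}

The Schur test bounds the form with kernel $\phi_\theta''(s-t)$ in terms of the weight $w_\theta$. By \eqref{eq:wint}, this weight has a smaller integral than $w_\sigma$ when $\theta\neq\sigma$, but it need not be smaller pointwise. We will make up for this with the remainder in the Schur test, and for that we need a bound on $W:=\partial_\theta w_\theta|_{\theta=\sigma}$.

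\begin{lem}\label{lem:W}
If $0<x\leq2/3$, then $\int_0^\tau W\,ds=0$ and $|W|\leq0.16\,\tau$ on $[0,\tau]$.
\end{lem}
\begin{proof}
The first claim follows from \eqref{eq:wint} and Lemma~\ref{lem:phi}(b). We may therefore subtract its mean value from each term in the power series expansion of $W$, which gives
\[W(s)=\sum_{k=1}^\infty b_k'(\sigma)\Big(2k\big(s^{2k-1}+(\tau-s)^{2k-1}\big)-2\tau^{2k-1}\Big).\]
The large bracket vanishes for $k=1$, and its modulus is at most $(2k-2)\tau^{2k-1}$ for $k\geq2$. For $k\geq2$, \eqref{eq:fourier} yields
\[\frac{\pi^{2k}}{2}b_k'(\sigma)=\cos\pi\sigma-\frac{\cos2\pi\sigma}{4^k}+\sum_{m=3}^\infty(-1)^{m-1}\frac{\cos\pi m\sigma}{m^{2k}}.\]
Since $0\leq\pi(\sigma-1/2)\leq\pi(1/\sqrt3-1/2)<1/4$, we have
\[-\frac14\leq\cos\pi\sigma\leq0\qquad\text{and}\qquad0\leq-\frac{\cos2\pi\sigma}{4^k}\leq\frac1{16}.\]
The modulus of the last sum is at most $\zeta(4)-17/16<0.02$. Hence $|b_k'(\sigma)|\leq0.54\,\pi^{-2k}$, and
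\[\frac{|W(s)|}{\tau}\leq\frac{1.08}{\pi^2}\sum_{k=2}^\infty(k-1)x^{2k-2}=\frac{1.08}{\pi^2}\,\frac{x^2}{(1-x^2)^2}\leq\frac{1.08\cdot1.44}{\pi^2}<0.16.\qedhere\]
\end{proof}

\begin{lem}\label{lem:schur}
Let $0<x\leq2/3$ and $1/2\leq\theta\leq1$. For every real-valued $v\in L^2(0,\tau)$,
\[Q_\theta(v):=\int_0^\tau\!\!\int_0^\tau\phi_\theta''(s-t)v(s)v(t)\,ds\,dt\leq\int_0^\tau w_\sigma v^2\,ds.\]
\end{lem}
\begin{proof}
Let $\mu$ be the mean value of $v$ and set $v_0:=v-\mu$. Since $\phi_\theta''$ is even and $\phi_\theta''\geq2b_1(\theta)$,
\begin{align*}
Q_\theta(v)&=\int_0^\tau w_\theta v^2\,ds-\frac12\int_0^\tau\!\!\int_0^\tau\phi_\theta''(s-t)\big(v(s)-v(t)\big)^2\,ds\,dt\\
&\leq\int_0^\tau w_\theta v^2\,ds-2\tau b_1(\theta)\|v_0\|_2^2.
\end{align*}
For $0\leq u<\pi$ we have $-\partial_\theta^2\phi_\theta'(u)=(u^2\phi_\theta(u))'\geq2\theta u$. Thus $\partial_\theta^2w_\theta\leq-\tau$ for $1/2\leq\theta\leq1$. With $h:=\theta-\sigma$, Taylor's formula gives $w_\theta\leq w_\sigma+hW-\tau h^2/2$. It is therefore enough to prove that
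\begin{equation}\label{eq:goal}
|h|\left|\int_0^\tau Wv^2\,ds\right|\leq\frac{\tau h^2}{2}\|v\|_2^2+2\tau b_1(\theta)\|v_0\|_2^2.
\end{equation}

If $|h|\geq0.32$, this follows at once from $|W|\leq0.16\,\tau$. If $|h|<0.32$, then $1/2\leq\theta<0.9$, and by concavity
\[b_1(\theta)\geq\min\big(b_1(1/2),b_1(0.9)\big)=0.0285>0.16^2.\]
Since $W$ has mean zero and $\|v+\mu\|_2\leq2\|v\|_2$,
\[\left|\int_0^\tau Wv^2\,ds\right|=\left|\int_0^\tau Wv_0(v+\mu)\,ds\right|\leq2\tau\sqrt{b_1(\theta)}\,\|v_0\|_2\|v\|_2.\]
Now \eqref{eq:goal} follows from the arithmetic--geometric mean inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $-1/2\leq\xi\leq\eta\leq1/2$, and set $\theta=\eta-\xi$ and $y=\xi+\eta$. Then $0\leq\theta\leq1$ and $|y|\leq1-\theta$. Let $\Phi$ and $\vartheta$ be as in Lemma~\ref{lem:kernel}. By \eqref{eq:Hdiff} with $t=t_j+y/2$,
\[H(t_j+\eta)-H(t_j+\xi)=\sum_{m,l=0}^na_mz_j^m\,\overline{a_lz_j^l}\,\Phi(s_m-s_l).\]
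Since $A_n(z_j)=p(z_j)=0$, summation by parts shows that
\[\sum_{m=0}^na_mz_j^mg(s_m)=-\int_0^\tau v_j(s)g'(s)\,ds\]
for every $g\in C^1([0,\tau])$. Using this in both variables, we obtain
\[H(t_j+\xi)-H(t_j+\eta)=\int_0^\tau\!\!\int_0^\tau\Phi''(s-t)v_j(s)\overline{v_j(t)}\,ds\,dt.\]
Lemma~\ref{lem:kernel} and Lemma~\ref{lem:schur} now give
\[|H(t_j+\xi)-H(t_j+\eta)|\leq Q_\vartheta(|v_j|)\leq\int_0^\tau w_\sigma|v_j|^2\,ds,\]
and we take the maximum over $\xi$ and $\eta$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
\subsection{} Theorem~\ref{thm:envelope} has a continuous counterpart, which sharpens the upper bound in the mean value theorem for exponential sums on short intervals.

\begin{thm}\label{thm:meanvalue}
Let $\gamma_1,\ldots,\gamma_R$ be real numbers at mutual distances at least $d>0$, and suppose that $0<Td<1$. Then, for all complex $\beta_1,\ldots,\beta_R$,
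\[\int_0^T\bigg|\sum_{r=1}^R\beta_re(\gamma_rt)\bigg|^2dt\leq\frac{U(Td)}{d}\sum_{r=1}^R|\beta_r|^2.\]
If $Td=x_k$ for some $k\geq1$, then no smaller constant is valid for all $R$ and all such $\gamma_1,\ldots,\gamma_R$.
\end{thm}
\begin{proof}
For large $n$, the points $\gamma_rT/n$ are $(Td/n)$-spaced. A matrix and its transpose have the same norm, so \eqref{eq:envelope} gives
\[\frac Tn\sum_{m=0}^n\bigg|\sum_{r=1}^R\beta_re(\gamma_rmT/n)\bigg|^2\leq\frac{U(Td)}{d}\sum_{r=1}^R|\beta_r|^2,\]
and we let $n\to\infty$.

For the last statement, we rescale so that $d=1$ and $T=x=x_k$. Suppose that the inequality holds with a constant $C$. By duality,
\[\sum_{\gamma\in\Gamma}|f(\gamma)|^2\leq C\int_{-\infty}^\infty|f(t)|^2\,dt\]
whenever the points of $\Gamma$ are at least $1$ apart and $f\in L^2(\mathbb{R})$ is entire of exponential type at most $\tau$. Let $\Lambda$ be the periodic extremal set from the proof of Theorem~\ref{thm:envelope}, let $\rho>1$, and let $\psi\neq0$ be a band-limited Schwartz function. Take $\Gamma=\rho\Lambda$ and $f(t)=\psi(\varepsilon t)\sin(\tau t/\rho)$, which has type at most $\tau$ for small $\varepsilon>0$. As $\varepsilon\to0$, the quotient of the sum and the integral tends to $U(x)/\rho$. Letting $\rho\to1$ gives $C\geq U(x)$.
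\end{proof}

\subsection{} We have not found the exact value of $\Delta(N,\delta)$ when $x_{k+1}<x<x_k$, where our results give only the strict inequality \eqref{eq:envelope} and the asymptotic formula. For fixed $N$, the arithmetic nature of $1/\delta$ affects even the leading coefficient. Indeed, Theorem~\ref{thm:envelope} and \eqref{eq:V} show that
\[\limsup_{\delta\to0^+}\frac{\Delta(N,\delta)-1/\delta}{(N-1)^3\delta^2}=\frac{\pi^2}{9\sqrt3}\]
for every $N\geq2$. On the other hand, let $N=2$ and let $L=1/\delta\geq2$ be an integer. By the proof of Lemma~\ref{lem:gaps}, there is an extremal set with at most one gap per period. Such a set lies in a translate of $\mathbb{Z}$, so Lemma~\ref{lem:telescope} gives $\Delta(2,\delta)=1/\delta$. Hence the error term in Theorem~\ref{thm:asymp} cannot be reduced to $O(N\delta)$.

\end{document}
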